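\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\word}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\title{A Computer-Free Proof of the Optimal Radius Ratio\\ of Compact Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhang recently showed, with computer assistance, that packing~53 of Fernique, Hashemi, and Sizova has the largest ratio of smallest to largest radius among all nonuniform disk packings whose tangency graph triangulates the plane. We give a short proof that can be checked by hand. It shows that every such packing with ratio at least $0.651$ is similar to packing~53, which slightly improves Zhang's cutoff $0.65105$. The packing may be aperiodic and may have infinitely many radii. We test the angle equations against one auxiliary potential, and three discharging rules then eliminate all unwanted flowers at once. The numerical input consists of the angles of a few explicit triangles and two bounds on a derivative.
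\end{abstract}

\section{Introduction}\label{sec:introduction}
Equal disks can be packed so that every gap is bounded by three mutually tangent disks. How close to equal can the disks of such a packing be if they are not all equal? The question grew out of Fejes T\'oth's search for packings of nearly equal disks that are denser than the hexagonal packing~\cite{ft1964}. Fernique~\cite{fernique-survey} surveys its history.

Let $\PP$ be a family of disks with disjoint interiors, with centers $x_v$ and radii $r_v$ for $v\in V$. It is a \emph{triangulated}, or \emph{compact}, packing if the segments between centers of tangent disks form a locally finite triangulation of the plane. All packings in this paper satisfy $0<\inf r_v\le\sup r_v<\infty$. The \emph{radius ratio} is
\[
q(\PP)=\frac{\inf_v r_v}{\sup_v r_v},
\]
and $\PP$ is \emph{nonuniform} if $q(\PP)<1$.

Kennedy~\cite{kennedy} found all ratios that occur with two sizes of disks; the largest is $0.637\ldots$. Fernique, Hashemi, and Sizova~\cite{fhs} treated three sizes. Their packing~53 is a doubly periodic triangulated packing with radii
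\begin{equation}\label{eq:sr}
s=0.6510501\ldots,\qquad r=0.8343060\ldots,\qquad 1.
\end{equation}
It has a small disk whose neighbors have radii $1,1,r,1,r$ in cyclic order, and a medium disk whose neighbors have radii $1,r,1,s,1,s$. Both $s$ and $r$ are algebraic~\cite{fernique2019}; in particular,
\[
89s^8+1344s^7+4008s^6-464s^5-2410s^4+176s^3+296s^2-96s+1=0.
\]
The existence of this packing is the only result on packings that we quote.

Connelly and his coauthors conjectured that no nonuniform triangulated packing has a larger ratio~\cite{connelly-pierre,cz}. Zhang~\cite{zhang} proved the conjecture, and showed that packing~53 is the only example with ratio at least $0.65105$. That proof rests on three computer-assisted exclusions of finite configurations. The largest has $37$ variables and a certificate of $838071$ inequalities. Here we prove the same theorems without any of these exclusions.

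\subsection{Main results}
Put
\[
q_0=0.651.
\]
Similarities may reverse orientation. We follow the notation of~\cite{zhang}. A vertex of the tangency graph has \emph{type} $S$, $M$, or $L$ if its degree is $5$, $6$, or $7$, respectively. Its \emph{word} lists the types of its neighbors in cyclic order, up to rotation and reversal.

\begin{theorem}[Zhang]\label{thm:optimal}
Every nonuniform triangulated packing $\PP$ satisfies $q(\PP)\le s$, with equality if and only if $\PP$ is similar to packing~53.
\end{theorem}

This follows from the next statement, which is \cite[Theorem~1.2]{zhang} with $0.651$ in place of $0.65105$.

\begin{theorem}\label{thm:structure}
A nonuniform triangulated packing with $q(\PP)\ge q_0$ is similar to packing~53, so it is doubly periodic and has ratio $s$. The degrees that occur are exactly $5,6,7$. For some $\lambda>0$ the corresponding radii are $\lambda s,\lambda r,\lambda$, and the corresponding words are
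\begin{equation}\label{eq:ideal}
\word{LLMLM},\qquad\word{LMLSLS},\qquad\word{SLSMSMM}.
\end{equation}
\end{theorem}

\subsection{Method of proof}
We start as Zhang does. Scale so that $\sup r_v=1$, and give each vertex a reference radius $\rho_v\in\{s,r,1\}$ according to its degree. Let $\delta_v$ be the amount by which the reference angles at $v$ exceed a full turn. Then $h=\log(r_v/\rho_v)$ satisfies $\Delta h=-\delta$ for a weighted Laplacian $\Delta$. In~\cite{zhang} the computer rules out every flower with $\delta_v<0$, so that $h$ is superharmonic.

We let $\delta$ take both signs and use a different fact: $h\le0$ at the $L$ vertices, while $h>-8\cdot10^{-5}$ at the $S$ vertices. Take a potential $\phi$ that is maximal at the $L$ vertices, minimal at certain $S$ vertices, and harmonic elsewhere. Green's identity then gives an upper bound for the total of $\phi\delta$. Call a vertex a \emph{defect} if its word is neither in \eqref{eq:ideal} nor $\word{MMMMMM}$. In our units the upper bound is $1.4$ per defect. On the other hand, completing a square replaces $\phi\delta$ by a charge that depends only on the words, and discharging shows that its total is at least $1.5$ per defect. Hence there are no defects.

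For a doubly periodic packing these totals are finite sums over a fundamental domain. In general we use a logarithmic cutoff, in the spirit of Lyons's flow criterion for transience~\cite{lyons}. The use of recurrent networks to compare circle packings is older than~\cite{zhang}; see Dubejko~\cite{dubejko} and He~\cite{he}. Discharging is a classical method for plane graphs, and similar local redistributions are used in density bounds such as~\cite{fernique2019}.

Sections~\ref{sec:definitions} and~\ref{sec:local} set up the comparison with the reference radii. Section~\ref{sec:flows} handles the infinite sums, and Section~\ref{sec:defects} excludes the defects. Section~\ref{sec:global} identifies the packing and proves the theorems.

\section{Definitions and radius comparison}\label{sec:definitions}
Until the end of Section~\ref{sec:defects}, $\PP$ is a triangulated packing with all radii in $[q_0,1]$, and $(V,E)$ is its tangency graph. The neighbors of a vertex form a cycle, its \emph{link}. A disk together with its neighbors is a \emph{flower}. Angles are measured so that a full turn is $360$.

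\subsection{Angles}
If disks of radii $a,b,c$ are mutually tangent, their centers form a triangle whose angle at the first center is
\begin{equation}\label{eq:angle}
T(a,b,c)=2\arcsin\sqrt{\frac{bc}{(a+b)(a+c)}}.
\end{equation}
This function is homogeneous of degree zero. It decreases with $a$ and increases with $b$ and $c$. For positive numbers $\mathbf a=(a_v)_{v\in V}$, let $A_v(\mathbf a)$ be the sum of $T(a_v,a_u,a_z)$ over the faces $vuz$ at $v$. For the actual radii this sum is $360$.

\subsection{The comparison formula}
The following standard formula also appears as \cite[Lemma~2.3]{zhang}. We need explicit bounds on its weights.

\begin{lemma}\label{lem:comparison}
Let $\mathbf a,\mathbf b$ take values in $[q_0,1]$, and put $h_v=\log(a_v/b_v)$. There are symmetric edge weights with $27.7<w_{vu}<37.8$ such that
\[
A_v(\mathbf a)-A_v(\mathbf b)=\Delta h(v),
\qquad\text{where}\quad
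\Delta f(v):=\sum_{u\sim v}w_{vu}(f_u-f_v).
\]
Each weight is a sum of contributions from the two faces at its edge. If $vuz$ is a face with $a_u\le a_z$ and $b_u\le b_z$, it contributes at least as much to $w_{vu}$ as to $w_{vz}$.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:angle} gives
\begin{equation}\label{eq:derivative}
b\,\partial_bT(a,b,c)=\frac{180}{\pi}\cdot\frac1{a+b}\sqrt{\frac{abc}{a+b+c}},
\end{equation}
which is symmetric in $a$ and $b$. By homogeneity, $a\,\partial_aT=-b\,\partial_bT-c\,\partial_cT$. Now differentiate $A_v$ along the path of radii $(b_ue^{th_u})_{u\in V}$, $0\le t\le1$, and integrate. This gives the formula, with each face contributing the integral of \eqref{eq:derivative}. The square root in \eqref{eq:derivative} is the same for all three edges of a face, which proves the last assertion.

For $a,b,c\in[q_0,1]$ we have
\[
\frac{\sqrt{q_0}}{1+q_0}\le\frac{\sqrt{ab}}{a+b}\le\frac12,
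\qquad
\frac{q_0}{2+q_0}\le\frac c{a+b+c}\le\frac1{1+2q_0}.
\]
Adding the contributions of two faces, we get
\[
27.7<\frac{360\,q_0}{\pi(1+q_0)\sqrt{2+q_0}}\le w_{vu}\le\frac{180}{\pi\sqrt{1+2q_0}}<37.8.\qedhere
\]
\end{proof}

\section{Local restrictions and the reference radii}\label{sec:local}
Parts (i) and (ii) of the next lemma are due to Connelly and Zhang~\cite[Section~7]{cz}.

\begin{lemma}\label{lem:local}
The packing $\PP$ has the following properties.
\begin{enumerate}
\item Every vertex has type $S$, $M$, or $L$.
\item No two $S$ vertices are adjacent.
\item The radius is less than $3/4$ at an $S$ vertex and greater than $3/4$ at an $L$ vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Every angle lies between $T(1,q_0,q_0)>46$ and $T(q_0,1,1)<74.6$, which gives (i).

Suppose that two $S$ disks touch, and let $a$ be the larger of their radii. At the disk of radius $a$, the two angles beside the common edge are at most $T(a,a,1)\le T(q_0,q_0,1)<66.8$. Its angle sum is then less than $2\cdot66.8+3\cdot74.6<360$. This proves (ii).

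Part (iii) follows from $T(3/4,1,1)<70<360/5$ and $T(3/4,q_0,q_0)>55>360/7$.
\end{proof}

Let $\rho_v$ be $s$, $r$, or $1$ according as $v$ has type $S$, $M$, or $L$, and set
\[
h_v=\log(r_v/\rho_v),\qquad\delta_v=A_v(\boldsymbol\rho)-360.
\]
From now on $w$ and $\Delta$ come from Lemma~\ref{lem:comparison}, applied to the actual radii and to $\boldsymbol\rho$. The function $h$ is bounded. Since $\log(s/q_0)<8\cdot10^{-5}$, it satisfies
\begin{equation}\label{eq:h}
\Delta h=-\delta,\qquad
h\le0\ \text{ at $L$ vertices},\qquad
h>-8\cdot10^{-5}\ \text{ at $S$ vertices}.
\end{equation}
Table~\ref{tab:angles} lists the angles formed by the reference radii.

\begin{table}[htbp]
\centering
\caption{Reference angles from \eqref{eq:sr} and \eqref{eq:angle}, rounded to three decimals. Faces of types $LLL$ and $MMM$ are equilateral.}\label{tab:angles}
\smallskip
\begin{tabular}{@{}lccccc@{}}
\toprule
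Type of face&$SLL$&$SLM$&$SMM$&$LLM$&$LMM$\\
\midrule
Angle at $S$&$74.555$&$71.361$&$68.345$&&\\
Angle at $M$&&$58.527$&$55.827$&$66.072$&$62.946$\\
Angle at $L$&$52.723$&$50.112$&&$56.964$&$54.109$\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}
A vertex is \emph{ideal} if its word is in \eqref{eq:ideal}, \emph{passive} if its word is $\word{MMMMMM}$, and a \emph{defect} otherwise. The set of defects is $D$.
\end{definition}

The next two observations are taken from~\cite{zhang}.

\begin{lemma}\label{lem:flat}
We have $\delta=0$ outside $D$. No ideal vertex is adjacent to a passive vertex.
\end{lemma}
\begin{proof}
Clearly $\delta=0$ at passive vertices. The first two words in \eqref{eq:ideal} describe flowers of packing~53, so their angle sums are $360$. The eighteen angles of the three words together are the angles of one $SLL$ triangle, four $SLM$ triangles, and one $LMM$ triangle. They add up to $1080$, so the third angle sum is $360$ as well.

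A neighbor of a passive vertex has three consecutive letters $M$ in its word, so it is not ideal.
\end{proof}

An ideal $M$ vertex has exactly one $M$ neighbor, which is therefore either ideal or a defect. We call the vertex \emph{paired} in the first case and \emph{pendant} in the second. The $M$ neighbor of a paired vertex is again paired.

\section{Flows on the whole plane}\label{sec:flows}
A \emph{flow} is a function on oriented edges with $F(v,u)=-F(u,v)$. Its divergence is $\dv F(v)=\sum_{u\sim v}F(v,u)$. A function $f$ on $V$ has the gradient flow $df(v,u)=f_u-f_v$. On a finite graph every divergence sums to zero. This section provides a substitute for that fact.

For $n\ge1$, let $\eta_v=\max\{0,\,1-n^{-1}\log(1+|x_v|)\}$. This function has finite support and tends to $1$ pointwise as $n\to\infty$. Put
\[
\EE_n=\sum_{vu\in E}(\eta_v-\eta_u)^2,\qquad
\langle f\rangle_n=\sum_{v\in V}\eta_v^2f_v,\qquad
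\|F\|_n^2=\sum_{vu\in E}(\eta_v^2+\eta_u^2)F(v,u)^2.
\]
Edges have length at most $2$. So if $v$ is the end of $vu$ nearer to the origin, then $|\eta_v-\eta_u|\le2/(n(1+|x_v|))$, and the difference vanishes unless $|x_v|<e^n$. Comparing areas shows that $O(k)$ centers satisfy $k-1\le|x_v|<k$. Hence $\EE_n=O(1/n)$. Also, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:parts}
|\langle\dv F\rangle_n|=\Bigl|\sum_{vu\in E}(\eta_v^2-\eta_u^2)F(v,u)\Bigr|\le\sqrt{2\EE_n}\,\|F\|_n.
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{lem:energy}
If $f$ is bounded, then $\|df\|_n^2=O\bigl(\EE_n+\langle|f\Delta f|\rangle_n\bigr)$. In particular, a bounded function with $\Delta f=0$ is constant.
\end{lemma}
\begin{proof}
Multiply the identity
\[
\sum_{u\sim v}w_{vu}(f_u-f_v)^2=\Delta(f^2)(v)-2f_v\Delta f(v)
\]
by $\eta_v^2$ and sum over $v$. The function $\Delta(f^2)$ is the divergence of the flow $w_{vu}(f_u+f_v)\,df(v,u)$. Thus \eqref{eq:parts} gives
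\[
27\,\|df\|_n^2\le C\sqrt{\EE_n}\,\|df\|_n+2\langle|f\Delta f|\rangle_n
\]
with $C$ independent of $n$, and the bound follows. If $\Delta f=0$, letting $n\to\infty$ gives $df=0$.
\end{proof}

\begin{definition}
Suppose that $D\ne\emptyset$, and put $Z_n=\langle\one_D\rangle_n$. A flow is \emph{admissible} if $\|F\|_n^2=O(Z_n)$ as $n\to\infty$. Write $f\preceq g$ if $f\le g+\dv F$ at every vertex, for some admissible flow $F$.
\end{definition}

If $F_1,F_2$ are admissible, so is every flow with $|F|\le C(|F_1|+|F_2|)$. In particular, $\preceq$ is transitive and is preserved by sums and positive multiples. We say that a function or flow is \emph{supported near $D$} if it vanishes beyond some fixed graph distance from $D$.

\begin{lemma}\label{lem:admissible}
Suppose that $D\ne\emptyset$.
\begin{enumerate}
\item A bounded flow supported near $D$ is admissible.
\item If $f$ is bounded and $f\Delta f$ is supported near $D$, then $df$ is admissible.
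\item The relation $\one_D\preceq0$ is false.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\liminf Z_n\ge1$, so $\EE_n=o(Z_n)$. Let $D_k$ be the set of vertices within distance $k$ of $D$. Degrees are at most $7$, and $\eta_u^2\le2\eta_v^2+2(\eta_u-\eta_v)^2$. Therefore
\[
\langle\one_{D_{k+1}}\rangle_n\le15\langle\one_{D_k}\rangle_n+2\EE_n,
\]
and $\langle\one_{D_k}\rangle_n=O(Z_n)$ for each fixed $k$. This gives (i), and with Lemma~\ref{lem:energy} it gives (ii). If $\one_D\le\dv F$ with $F$ admissible, then \eqref{eq:parts} yields $Z_n=O(\sqrt{\EE_nZ_n})=o(Z_n)$, which is impossible.
\end{proof}

\section{Excluding the defects}\label{sec:defects}
\begin{theorem}\label{thm:no-defects}
A triangulated packing with all radii in $[q_0,1]$ has no defects.
\end{theorem}

Throughout this section we assume that $D\ne\emptyset$, and we work toward a contradiction with Lemma~\ref{lem:admissible}(iii).

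\subsection{The potential and the upper bound}
Let $U$ be the set of $M$ vertices that are not paired. Let $Q$ be the set of $S$ vertices that are defects or have a neighbor in $U$. Consider the random walk whose transition probabilities are proportional to the weights $w$. Let $p_v$ be the probability that the walk from $v$ visits $Q$ before it visits any $L$ vertex, counting time zero, and put $\phi=7-15p$. Then $-8\le\phi\le7$, and
\begin{equation}\label{eq:phi}
\phi=7\ \text{ at $L$ vertices},\qquad
\phi=-8\ \text{ on }Q,\qquad
\Delta\phi=0\ \text{ elsewhere}.
\end{equation}

\begin{lemma}\label{lem:upper}
The flow $d\phi$ is admissible, and $\phi\delta\preceq1.4\cdot\one_D$.
\end{lemma}
\begin{proof}
We first assign each vertex of $Q$ to a defect within distance two. If it is a defect, assign it to itself. Otherwise choose a neighbor in $U$, which is a defect or is pendant. Assign the vertex to this neighbor in the first case, and to the $M$ neighbor of the pendant vertex in the second.

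A defect of type $M$ receives at most one vertex for each $S$ neighbor and at most two for each pendant neighbor. In its link, a pendant vertex lies between two $L$ vertices, and no two $S$ vertices are consecutive. So it has at most three neighbors of these two kinds, and it receives at most six vertices. By Lemma~\ref{lem:admissible}(i), moving a unit along each assignment shows that $\one_Q\preceq6\cdot\one_D$.

The function $h\Delta h$ vanishes outside $D$, and $(\phi-7)\Delta\phi$ vanishes outside $Q$. Hence $dh$ and $d\phi$ are admissible by Lemma~\ref{lem:admissible}(ii). So is the flow
\[
F(v,u)=w_{vu}(h_v\phi_u-h_u\phi_v)=w_{vu}\bigl(h_v\,d\phi(v,u)-\phi_v\,dh(v,u)\bigr),
\]
whose divergence is $h\Delta\phi-\phi\Delta h=h\Delta\phi+\phi\delta$. Thus $\phi\delta\preceq-h\Delta\phi$.

At an $L$ vertex $\phi$ is maximal, so $\Delta\phi\le0$, and \eqref{eq:h} gives $-h\Delta\phi\le0$. On $Q$ it is minimal, so $0\le\Delta\phi\le5\cdot37.8\cdot15=2835$, and \eqref{eq:h} gives $-h\Delta\phi<0.23$. Therefore
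\[
\phi\delta\preceq0.23\cdot\one_Q\preceq1.38\cdot\one_D.\qedhere
\]
\end{proof}

\subsection{A charge that depends only on the words}
Call a vertex \emph{alternating} if its word is $\word{LSLSLS}$. Let $\ell_v$ and $j_v$ be the numbers of $L$ and $S$ neighbors of $v$. Define the \emph{charge}
\begin{equation}\label{eq:charge}
c_v=\begin{cases}
-8\delta_v&\text{if $v$ has type $S$},\\
7\delta_v&\text{if $v$ has type $L$},\\
0&\text{if $v$ is paired},\\
4&\text{if $v$ is alternating},\\
5.6\,\ell_v-9.6\,j_v&\text{at every other $M$ vertex}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:charge}
We have $c\preceq\phi\delta$.
\end{lemma}
\begin{proof}
Put $\psi=\phi-1$. No vertex of $U$ has a paired neighbor. So a neighbor $u\notin U$ of a vertex of $U$ either has type $L$ and $\psi_u=6$, or lies in $Q$ and has $\psi_u=-9$. Set $R=0$ outside $U$, and
\[
R_v=\sum_{u\sim v,\ u\notin U}w_{vu}\psi_v(\psi_v-\psi_u)\qquad(v\in U).
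\]
Since $\Delta\psi=0$ on $U$,
\begin{equation}\label{eq:R}
R_v=\sum_{u\sim v,\ u\in U}w_{vu}\psi_v(\psi_u-\psi_v)
\le\frac12\sum_{u\sim v,\ u\in U}w_{vu}(\psi_u^2-\psi_v^2).
\end{equation}
The right side is the divergence of a flow on the edges inside $U$, and this flow is bounded by a multiple of $|d\phi|$. Hence $R\preceq0$. It now suffices to prove that $c\le\phi\delta+R/33$ at every vertex.

Outside $U$ equality holds, by \eqref{eq:phi} and because $\delta$ vanishes at paired vertices and at $S$ vertices outside $Q$.

Let $v$ be alternating. Then $R_v=0$ by \eqref{eq:R}. By Lemmas~\ref{lem:comparison} and~\ref{lem:local}(iii), each face at $v$ contributes at least as much weight to its $SM$ edge as to its $LM$ edge. Thus $\phi_v$ is an average of $-8$ and $7$ with at least half of the weight on $-8$, and $\phi_v\le-1/2$. Table~\ref{tab:angles} gives $\delta_v<-8$, so $\phi_v\delta_v>4$.

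Let $v$ be any other vertex of $U$. Then $\delta_v$ is the sum, over the six faces at $v$, of the reference angle minus $60$. Share each term among the $S$ and $L$ vertices of its face as follows. An $LMM$ face gives $2.946$ to its $L$. An $SLM$ face gives the same amount to its $L$ and the remaining $-4.419$ to its $S$. An $LLM$ face gives $3.036$ to each $L$, and an $SMM$ face gives $-4.173$ to its $S$. (These are rounded values of the exact shares.) Each neighbor lies in two faces at $v$, so $\delta_v=\sum_{u\sim v,\,u\notin U}e_u$, where
\[
e_u\in[5.89,\,6.08]\ \text{ for type $L$},\qquad
e_u\in[-8.84,\,-8.34]\ \text{ for type $S$}.
\]
Write $\omega_u=w_{vu}/33\in[0.83,\,1.15]$. The contribution of $u$ to $\phi_v\delta_v+R_v/33$ is
\[
e_u+(e_u-\omega_u\psi_u)\psi_v+\omega_u\psi_v^2
\ \ge\ e_u-\frac{(e_u-\omega_u\psi_u)^2}{4\omega_u}.
\]
The right side is concave in $(e_u,\omega_u)$, so its minimum over a rectangle is attained at a corner. For $\psi_u=6$ the minimum is $5.64\ldots$, at $(5.89,\,0.83)$. For $\psi_u=-9$ it is $-9.40\ldots$, at $(-8.84,\,0.83)$. Summing over $u$ gives at least $5.6\,\ell_v-9.6\,j_v$.
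\end{proof}

\subsection{Discharging and the lower bound}
The \emph{index} of an $SL$ edge is the number of $SLL$ faces that contain it. We move charge by three rules.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.2em]
\item Along an $SL$ edge of index $0$, the $S$ gives $14$ to the $L$. Along an $SL$ edge of index $1$ or $2$, the $L$ gives $7$ or $21$, respectively, to the $S$.
\item In each $SMM$ face, the $S$ gives $10$ to each $M$.
\item Each pendant vertex receives $2.4$ from its $M$ neighbor.
\end{enumerate}
Let $c^*$ be the resulting charge. Rule (R1) acts even far from the defects, so we must check that it is allowed.

\begin{lemma}\label{lem:rules}
We have $c^*\preceq c$.
\end{lemma}
\begin{proof}
In (R2) and (R3) the donor is a defect, so Lemma~\ref{lem:admissible}(i) applies. We show that far from $D$, rule (R1) only moves charge around closed walks.

Writing the index of each $SL$ edge as a subscript, the ideal words of degrees five and seven become
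\begin{equation}\label{eq:indices}
\word{L_1L_1ML_0M},\qquad\word{S_1LS_1MS_0MM}.
\end{equation}
In both, the index switches between $0$ and $1$ across every maximal run of letters $M$.

Take an $MM$ edge whose ends, and all their neighbors, are ideal. The link of each end contains a path of types $L,S,L,S,L$. The two paths have the same endpoints and form a closed walk of length eight around the edge. By \eqref{eq:indices}, the indices along this walk alternate between $0$ and $1$. We may therefore orient it so that its edges of index $0$ run from $S$ to $L$ and its edges of index $1$ run from $L$ to $S$. Send $7$ units around each such walk. The result is a bounded flow with zero divergence.

An $SL$ edge at distance at least $4$ from $D$ has index $0$ or $1$, and the walks traverse it once for each $SLM$ face containing it. It thus carries $14$ from $S$ to $L$ if its index is $0$, and $7$ from $L$ to $S$ if its index is $1$. This agrees with (R1). Subtracting our flow from that of (R1) leaves a bounded flow supported near $D$ with the same divergence, and this flow is admissible.
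\end{proof}

\begin{lemma}\label{lem:lower}
We have $c^*=0$ outside $D$ and $c^*\ge1.5$ on $D$.
\end{lemma}
\begin{proof}
\emph{Degree five.} There are eight possible words. Table~\ref{tab:angles} gives the following rounded values of $\delta_v$ and $c^*_v$. The ideal row is exact.
\begin{center}
\begin{tabular}{@{}lrrrr@{}}
\toprule
Word&$\delta_v$&Gain by (R1)&Gain by (R2)&$c^*_v$\\
\midrule
$\word{MMMMM}$&$-18.27$&$0$&$-100$&$46.2$\\
$\word{LMMMM}$&$-12.24$&$-14$&$-60$&$23.9$\\
$\word{LLMMM}$&$-6.03$&$14$&$-40$&$22.3$\\
$\word{LMLMM}$&$-6.21$&$-28$&$-20$&$1.7$\\
$\word{LLLMM}$&$0.18$&$35$&$-20$&$13.6$\\
$\word{LLMLM}$ (ideal)&$0$&$0$&$0$&$0$\\
$\word{LLLLM}$&$6.39$&$56$&$0$&$4.9$\\
$\word{LLLLL}$&$12.77$&$105$&$0$&$2.8$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Degree seven.} Here $c^*_v=7(\Sigma-360)$, where $\Sigma$ is the reference angle sum plus $2$, $-1$, or $-3$ for each $SL$ edge at $v$ of index $0$, $1$, or $2$. Each of the $j_v\le3$ such edges, together with the two angles beside it, contributes more than $101.8$ to $\Sigma$. The other $7-2j_v$ faces contain no $S$ and contribute more than $54.1$ each.

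If $j_v\le2$, this gives $\Sigma>365$. If $j_v=3$ and the remaining face is not of type $LMM$, then $\Sigma>3\cdot101.8+56.9>362$. Three words are left. For the ideal word, $\Sigma=360+2-1-1=360$. For the other two, up to a rounding error below $0.004$,
\begin{align*}
\word{SMSMSMM}:\quad&\Sigma=6\cdot50.112+54.109+6=360.781,\\
\word{SLSLSMM}:\quad&\Sigma=4\cdot52.723+2\cdot50.112+54.109-5=360.225.
\end{align*}
So every defect of degree seven has $c^*_v>7\cdot0.22>1.5$.

\emph{Degree six.} Paired, passive, and alternating vertices take part in no transfer, and keep their charges $0$, $0$, and $4$. A pendant vertex ends with $3\cdot5.6-2\cdot9.6+2.4=0$.

Let $v$ be a defect that is not alternating. Distribute $c^*_v$ among the six faces at $v$. Each neighbor's term in \eqref{eq:charge}, and each payment under (R3), is split equally between the two faces containing that neighbor. Each gain under (R2) stays with its face. The faces then have these values:
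\[
\begin{array}{ccccc}
SLM&SMM&LLM&LMM&MMM\\\hline
-2&5.2&5.6&2.8\text{ or }1.6&0.
\end{array}
\]
The value $1.6$ occurs in pairs, on the two sides of a pendant neighbor. Let $k$ be the number of $SLM$ faces at $v$, so $k\le5$. Since every neighbor lies in two faces, the numbers of $SMM$ faces and of $LMM$ faces both have the parity of $k$.
\begin{itemize}[itemsep=2pt,topsep=4pt]
\item If $k=0$, some face has value at least $1.6$, because $v$ is not passive.
\item If $k$ is odd, there is an $SMM$ face and an $LMM$ face of value $2.8$. Hence $k\le3$ and $c^*_v\ge-6+5.2+2.8=2$.
\item If $k\in\{2,4\}$ and there is an $SMM$ face, there are at least two, and $c^*_v\ge-8+10.4=2.4$.
\end{itemize}
In the remaining cases $k\in\{2,4\}$ and every $S$ in the word lies between two letters $L$. For $k=4$ the word is $\word{LSLSLL}$ or $\word{LSLLSL}$, as it is not ideal, and $c^*_v=-8+11.2=3.2$. For $k=2$, an $LLM$ face gives $c^*_v\ge-4+5.6=1.6$. If there is none, the word is $\word{LSLMLM}$, with $c^*_v\ge-4+4\cdot1.6=2.4$, or $\word{LSLMMM}$, with no pendant neighbor and $c^*_v=-4+2\cdot2.8=1.6$.
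\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-defects}]
If $D\ne\emptyset$, then Lemmas~\ref{lem:upper}--\ref{lem:lower} give
\[
1.5\cdot\one_D\le c^*\preceq c\preceq\phi\delta\preceq1.4\cdot\one_D.
\]
Hence $\one_D\preceq0$, contrary to Lemma~\ref{lem:admissible}(iii).
\end{proof}

\section{Identification on the whole plane}\label{sec:global}
\subsection{One flower determines the packing}
Uniqueness for the fixed radii $s,r,1$ is known~\cite{fhs,fernique2019}, and Zhang derives it from the square--octagon tiling. A direct propagation is enough for our purpose.

\begin{proposition}\label{prop:unique}
Up to isometry, there is at most one triangulated packing in which every vertex is ideal and has its reference radius.
\end{proposition}
\begin{proof}
In such a packing every face has type $SLL$, $SLM$, or $LMM$. Label an $SLM$ face by $(X,Y)$, where $X$ is the type of the vertex across its $SL$ edge and $Y$ is the type of the vertex across its $LM$ edge. The four $SLM$ faces of the flower $\word{SLSMSMM}$ have the four different labels
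\[
(L,S),\quad(M,S),\quad(M,M),\quad(L,M).
\]
So the three disks of an $SLM$ face and its label determine the radii, in order, of all neighbors of its $L$ disk. They therefore determine that flower as a set of disks.

Every $SM$ edge lies in two $SLM$ faces. The word $\word{LLMLM}$ at one end shows that their labels have different $X$, and the word $\word{LMLSLS}$ at the other end shows that they have different $Y$. Each label thus determines the other. Consequently the flower of the $L$ disk on one side of an $SM$ edge determines the flower of the $L$ disk on the other side.

Given two such packings, move one so that they share the flower of an $L$ disk. Let $W$ be the set of $L$ vertices of the first packing whose flowers are shared. In the link of an $S$ or $M$ vertex, the three $L$ vertices occur along a path $L,M,L,M,L$ or $L,S,L,S,L$. By the previous paragraph, if one of them is in $W$, then all three are.

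Suppose that a face has a vertex $v\in W$, and consider an adjacent face. Their common edge either contains $v$ or has an end of type $S$ or $M$. In the latter case that end is adjacent both to $v$ and to an $L$ vertex of the second face. Either way, the second face has a vertex in $W$. Hence every face has a vertex in $W$, and the two packings coincide.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Scale $\PP$ so that its radii lie in $[q_0,1]$. It has no defects by Theorem~\ref{thm:no-defects}, so $\Delta h=0$ by \eqref{eq:h} and Lemma~\ref{lem:flat}. Lemma~\ref{lem:energy} shows that $h$ is constant. Thus $r_v=\lambda\rho_v$ for some $\lambda>0$.

The tangency graph is connected, so by Lemma~\ref{lem:flat} its vertices are either all passive or all ideal. In the first case the packing would be uniform. Hence they are all ideal, and the words \eqref{eq:ideal} show that all three types occur.

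The same reasoning applies to packing~53, since $s>q_0$. By Proposition~\ref{prop:unique}, the two packings are similar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
If $q(\PP)\ge s$, then $\PP$ is similar to packing~53 by Theorem~\ref{thm:structure}. Every packing similar to packing~53 has ratio exactly $s$.
\end{proof}

\section{Further questions}\label{sec:questions}
Zhang~\cite[Section~7]{zhang} asks for the supremum of the ratios below $s$ that triangulated packings attain. Theorem~\ref{thm:structure} shows that it is at most $0.651$. In our argument the difference between $s$ and $q_0$ matters chiefly in Lemma~\ref{lem:upper}, where the estimate of six vertices of $Q$ per defect is crude. It would be interesting to know whether sharper discharging rules can determine the supremum.

\section*{Disclosure of AI assistance}
This paper was written by an AI system, Claude (Anthropic). No program or certificate is part of the proof. All numerical values can be reproduced from the displayed formulas with a pocket calculator.

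\end{document}
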